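\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\PF}{{\bf PF}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title{The number of Plott choice functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Dedekind's problem for {\em path independent} choice functions
(Plott functions). We prove that the binary logarithm of the number of Plott
functions on $n$ alternatives, or equivalently of convex geometries or
antimatroids on $n$ points, is
$$
\binom{n}{\lfloor n/2\rfloor}\Bigl(1-\frac 8n+o\Bigl(\frac1n\Bigr)\Bigr).
$$
The formula remains true if the law of aggregate demand is imposed. We also
find the asymptotic size of the minimal superset rationalization of almost
every Plott function.
\end{abstract}

\section{Introduction}

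The subject of this paper is the enumeration of choice functions with the
path independence property of Plott \cite{Plott}. By a theorem of Koshevoy
\cite{Kosh}, these {\em Plott functions} are the same objects as convex
geometries \cite{EJ}, and hence as antimatroids and learning spaces
\cite{FD}. They are also the standard model of preferences in the theory of
stable matchings. Danilov and Koshevoy \cite{DK} organized the Plott
functions on a finite set $X$ into a lattice $\PF(X)$, which they ranked in
importance next to the lattices of subsets and of partitions. The sizes of
those two lattices are classical. How large is $\PF(X)$?

Let $|X|=n$ and $N=\binom n{\lfloor n/2\rfloor}$; logarithms are binary. The
model for our question is Dedekind's problem on the number of monotone
Boolean functions. Kleitman \cite{Kl} proved that the logarithm of that
number is $(1+o(1))N$, and Korshunov \cite{Kor} found the asymptotics of the
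number itself. Alekseev \cite{Al} obtained the same logarithmic asymptotics
for closure systems (see also \cite{BDKKS,Pip}), whence
$\log|\PF(X)|\le(1+o(1))N$. The counting of path independent rules was taken
up by Echenique \cite{Ech}, on a question of Segal, in connection with the
communication required by matching markets. If a monotone Boolean function
decides when one fixed alternative is rejected, one gets
$\log|\PF(X)|\ge(\frac12+o(1))N$ (cf.\ \cite{Ech}; another doubly exponential
bound is in \cite{KY}). Antimatroids have been counted by computer up to
$n=7$ \cite{OEIS}. To our knowledge, even the leading constant was not known.

We find both the leading term and the next one:
$$
\log|\PF(X)|=N\Bigl(1-\frac8n+o\Bigl(\frac1n\Bigr)\Bigr).
$$
The second term is negative. So for large $n$ there are fewer Plott functions
than monotone Boolean functions, by a doubly exponential factor, although for
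$n=7$ there are more. The lower bound is attained by functions satisfying the
law of aggregate demand \cite{HM}. Thus this law, the other standard
assumption of matching theory, does not shorten the description of a Plott
function in either of the first two orders. We show also that the canonical
rationalization of \cite{DK} has $(\frac12+o(1))N$ elements for almost every
Plott function, and we describe these elements.

The lower bound comes from a simple construction, and the work is in the
upper bound. We use entropy, as Pippenger \cite{Pip} and Kahn \cite{Kahn} did
for Dedekind's problem, together with a version of Lubell's chain argument
\cite{Lub}. From Kahn we take the idea of conditioning on a coarse local
``phase''. That step ordinarily costs at least a constant times $N/n$, which
is the size of the term we want. We remove the cost by guessing the phases
from a very sparse sample, in the spirit of Sapozhenko's approximations
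\cite{Sap}. The constant $8$ then comes from a rigidity of typical Plott
functions: the last few alternatives become available at least two steps
apart.

In Section 2 we construct many Plott functions and state the main theorem.
Section 3 encodes a Plott function by bits, and Section 4 gives the chain
inequality. The entropy estimates occupy Sections 5 and 6. In Section 7 we
establish the gap of two steps. Section 8 completes the proof, and Section 9
deals with typical functions.

\section{Quota functions}

Let $X=\{1,\dots,n\}$, where $n$ is large. We write $A+x$ and $A-x$ for adding
and removing an element, $A\subset B$ for non-strict inclusion, and
$N_i=\binom i{\lfloor i/2\rfloor}$. A {\em Plott function} is a map
$f\colon2^X\to2^X$ such that $f(A)\subset A$ and $f(A\cup B)=f(f(A)\cup B)$
for all $A,B$. Empty choices are allowed. Path independence follows from the
two conditions (see \cite{AM})

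{\em heritage}: if $A\subset B$ then $f(B)\cap A\subset f(A)$;

{\em outcast}: if $f(B)\subset A\subset B$ then $f(A)=f(B)$.

\noindent Indeed, heritage gives $f(A\cup B)\subset f(A)\cup B\subset A\cup B$,
and then outcast applies. The {\em law of aggregate demand} says that
$|f(A)|\le|f(B)|$ whenever $A\subset B$.

The choice of the $k$ best alternatives is a familiar Plott function
\cite[Example 3]{DK}. It acquires a great deal of freedom if worse
alternatives get smaller quotas.\medskip

{\bf Example 1.} Regard $1$ as the best alternative and $n$ as the worst. Let
$A_x$ be the set of elements of $A$ better than $x$, and let
$c=\lfloor n/2\rfloor-2$. For every $j=0,\dots,n-1$ take any family
$\mathcal G_j$ of $(c+j)$-element subsets of $\{1,\dots,n-1-j\}$. An
alternative $x=n-j\in A$ is chosen from $A$ if and only if $|A_x|<c+j$ or
$A_x\in\mathcal G_j$. We call this rule a {\em quota function}.\medskip

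{\bf Proposition 1.} {\em Quota functions are Plott functions. They take
non-empty values on non-empty sets and satisfy the law of aggregate
demand.}\medskip

{\bf Proof}. Heritage is clear, and the best element of $A$ is always chosen.
Let $x=n-j$ be rejected from $A$. Then $|A_x|\ge c+j$, so all worse elements
of $A$, having smaller quotas, are rejected from both $A$ and $A-x$. The
better elements are not affected by $x$. Thus $f(A-x)=f(A)$, and outcast
follows by induction.

Now add an element $y\notin A$. If it is rejected then $f(A+y)=f(A)$.
Otherwise $y$ is gained, and at most one element is lost. Indeed, if
$x=n-j\in f(A)$ is lost, then $|A_x|\ge c+j-1$. Every worse $x'\in A$ then has
$|A_{x'}|\ge c+j$, which exceeds its quota. So $x$ is the worst element of
$f(A)$. $\blacksquare$\medskip

Different families $\mathcal G_j$ give different functions. So the logarithm
of the number of quota functions is $\sum_j\binom{n-1-j}{c+j}$. To evaluate
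this sum, put
$$
L=\lceil5\log n\rceil,\qquad \delta=n/2-\lfloor n/2\rfloor .
$$
Let $0\le j<L$, let $d=k-(n-1-j)/2$, and suppose that $|d|\le2L$. Stirling's
formula gives, uniformly,
\begin{equation}\label{stir}
\binom{n-1-j}{k}=\frac N{2^{j+1}}
\Bigl(1+\frac{j+1+4\delta^2-4d^2}{2n}+O\Bigl(\frac{L^4}{n^2}\Bigr)\Bigr).
\end{equation}
The distribution which gives weight $2^{-j-1}$ to $j=0,1,\dots$ has mean $1$
and variance $2$. For $k=c+j$ we have $d=\frac32(j-1)-\delta$, and the terms
with $j<L$ add up to $N(1-8/n+o(1/n))$. This proves the lower bound in our
main result.\medskip

{\bf Theorem 1.} {\em As $n\to\infty$,
$$
\log|\PF(X)|=N\Bigl(1-\frac8n+o\Bigl(\frac1n\Bigr)\Bigr).
$$
The same formula holds for every class of Plott functions containing the
quota functions. In particular, it holds for functions with non-empty values
and for functions satisfying the law of aggregate demand.}\medskip

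The upper bound is proved in Sections 3--8.

\section{Connection with antimatroids}

Plott functions correspond bijectively to convex geometries, $f(A)$ being the
set of extreme points of $A$ (see \cite{Kosh}, and \cite[Section 3]{DK} for
empty choices). We call the complements of convex sets {\em feasible}. They
form an {\em antimatroid}: the empty set is feasible, unions of feasible sets
are feasible, and every non-empty feasible set $R$ has an element $x$ with
$R-x$ feasible.

For $A\subset X$ define
$$
s(A)=\{x:\ x\in S\subset A+x\ \text{ for some feasible }S\}.
$$
These are the elements {\em available} at $A$, that is, the elements $x$
chosen from $(X\setminus A)+x$. We need two delayed versions of this map:
$$
t(A)=\bigcup_{y\in A}s(A-y),\qquad t^-(A)=\bigcup_{y\in A}t(A-y).
$$
The following properties will be used constantly.

(a) $t^-(A)\subset t(A)\subset s(A)$. If $A$ is a proper subset of $B$, then
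$s(A)\subset t(B)$ and $t(A)\subset t^-(B)$.

(b) A set $R$ is feasible if and only if $R\subset t(R)$. For feasible $R$
and $x\notin R$, we have $x\in s(R)$ if and only if $R+x$ is feasible.

(c) For $q\notin A$, we have $q\in t(A)$ if and only if $q\in t^-(A+q)$.

\noindent Here (a) follows from the monotonicity of $s$, and (b) from
stability under unions. In (c), both conditions say that $q$ is available at
a proper subset of $A$, because the availability of $q$ at a set does not
depend on whether $q$ belongs to it.\medskip

{\bf Definition.} For $q\notin R$, the {\em bit} $\xi(R,q)$ equals $1$ if $R+q$
is a minimal feasible set containing $q$, and equals $0$ otherwise.\medskip

So $\xi(R,q)=1$ means that $X\setminus(R+q)$ is a maximal convex set avoiding
$q$. In \cite{DK} such a set is called a {\em piece} of $q$.\medskip

{\bf Lemma 1.} {\em We have $\xi(R,q)=1$ if and only if $R$ is feasible and
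$q\in s(R)\setminus t(R)$. In this case $R$ is the only feasible set obtained
from $R+q$ by removing one element. The bits $\xi(R,q)$ with $|R|<k$ determine
$t(A)$ for $|A|\le k$, and all the bits determine $f$.}\medskip

{\bf Proof}. Let $\xi(R,q)=1$. Some element can be removed from $R+q$ leaving
a feasible set, and by minimality only $q$ can. Moreover, for a feasible set
$R+q$ minimality says exactly that $q\notin t(R)$. This gives the first two
assertions. Finally, $q\in s(A)$ if and only if $\xi(R,q)=1$ for some
$R\subset A$. Together with (b), this gives the last one.
$\blacksquare$\medskip

{\bf Example $1'$.} For a quota function, $n-j$ is available at $A$ if $A$
contains more than $n-1-c-2j$ better alternatives, and is not available if $A$
contains fewer. At the threshold itself $\mathcal G_j$ decides. Note that
consecutive thresholds differ by two.

\section{The greedy chain}

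Fix a Plott function. A {\em ranking} $\pi$ is a linear order on $X$; the words
``first'', ``last'' and ``precedes'' refer to it. A set precedes another set if
each of its elements precedes each element of the other. The symbols
$\Prob_\pi$ and $\E_\pi$ refer to a uniformly random ranking.

The {\em greedy chain} of $\pi$ starts at $\emptyset$. It passes from $G$ to
$G+x$, where $x$ is the first element of $s(G)\setminus G$, for as long as
this set is non-empty. All its members are feasible.\medskip

{\bf Lemma 2.} {\em If a feasible set $R$ precedes $t(R)\setminus R$, then $R$
belongs to the greedy chain. Consequently, at most $\binom ik$ feasible sets
have $|t(R)|=i$ and $|R|=k$.}\medskip

{\bf Proof}. Let a member $G$ of the chain be a proper subset of $R$. Then
$s(G)\subset t(R)$. List $R$ so that all initial segments are feasible. The
earliest listed element outside $G$ is available at $G$, so $s(G)\setminus G$
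meets $R$. Hence the next member of the chain also lies in $R$, and the first
assertion follows. For given $i$ and $k$, the events ``$R$ precedes
$t(R)\setminus R$'' are therefore disjoint. Each has probability
$1/\binom ik$. $\blacksquare$\medskip

A feasible set $R$ is {\em good} if $|t(R)|\ge n-L$, $|R|\ge n/3$ and
$|t(R)\setminus R|\ge n/3$. Otherwise it is {\em bad}. By Lemma 2, the number
of bad sets is at most
\begin{equation}\label{bad}
2^{n-L}+2(n+1)\sum_{k<n/3}\binom nk=O(2^nn^{-5}).
\end{equation}

{\bf Definition.} An {\em edge} is a pair $(R,y)$ with $R$ good and
$y\in t(R)\setminus R$. Its {\em top} is the feasible set $R+y$, its {\em depth}
is $n-1-|t(R)|$, and its {\em weight} is $\mu=1/|t(R)\setminus R|$. Put
$$
\Delta=\Delta(R,y)=t(R+y)\setminus t(R).
$$
The edge is {\em active} if $\Delta\ne\emptyset$. A {\em release} on this edge
is a triple $(R,y,q)$ with $q\in\Delta$; it has the weight of the edge. We
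denote by $M$ the total weight of all releases.\medskip

The edges leaving a good set have total weight $1$, and $1/n\le\mu\le3/n$. If
$R$ is good and $\xi(R,q)=1$, then $(R,y,q)$ is a release for every edge
$(R,y)$. It will turn out that $M$ measures the number of free bits.

For each active edge, list $\Delta$ with the elements of $s(R)$ at the
beginning, and otherwise in increasing order. For a release $(R,y,q)$, let $W$
consist of $t(R)$ and the elements listed before $q$. The {\em depth} of the
release is $j=n-1-|W|$, so that $0\le j<L$. The {\em initial} release on an
edge has $W=t(R)$ and the same depth as the edge.

We say that $\pi$ {\em sees} the release if $R$ precedes $y$, and $y$ precedes
the rest of $W\setminus R$. With $i=|W|$ and $k=|R|$, this has probability
\begin{equation}\label{see}
\frac1{\binom ik(i-k)}\le\frac{\mu}{\binom ik},
\end{equation}
with equality for initial releases. Let $E_j$ be the event that $\pi$ sees a
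release of depth $j$. Let $R_j$ be the largest member of the greedy chain with
$|t(R_j)|\le n-1-j$, and put $k_j=|R_j|$.\medskip

{\bf Lemma 3.} {\em If $\pi$ sees a release $(R,y,q)$ of depth $j$, then
$R=R_j$. A ranking sees at most one release of each depth.}\medskip

{\bf Proof}. By Lemma 2, $R$ is in the chain, and $|t(R)|\le|W|$. The chain has
a next member $R^+$, and we must show that $|t(R^+)|>|W|$. If $|s(R)|>|W|$,
this follows from $s(R)\subset t(R^+)$. Otherwise $s(R)\subset W$. Then
$R^+=R+y$ and $W+q\subset t(R^+)$. So $R=R_j$. Next, $y$ is the first element
of $t(R)\setminus R$, and $R,y,j$ determine $q$. $\blacksquare$\medskip

{\bf Proposition 2.} {\em The active edges of depth $j$ have total weight at
most $N_{n-1-j}$. Furthermore,
\begin{equation}\label{chain}
M\le\sum_{j<L}\E_\pi\Bigl[{\bf 1}_{E_j}\binom{n-1-j}{k_j}\Bigr]
+\frac3n\sum_{\rm edges}\mu\,|\Delta|(|\Delta|-1).
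\end{equation}
In particular, $M\le N+O(N/n)-\Lambda$, where}
$$
\Lambda=\sum_{j<L}\E_\pi\Bigl[N_{n-1-j}-{\bf 1}_{E_j}\binom{n-1-j}{k_j}\Bigr].
$$

{\bf Proof}. By Lemma 3 and (\ref{see}), the sum of $1/|W\setminus R|$ over the
releases of depth $j$ equals the $j$-th expectation in (\ref{chain}). Keeping
only initial releases, we get the first assertion. For any release,
$$
\mu-\frac1{|W\setminus R|}=\mu\,\frac{|W\setminus t(R)|}{|W\setminus R|}
\le\frac3n\,\mu\,(|\Delta|-1),
$$
which gives (\ref{chain}). An edge of depth $j$ has $|\Delta|\le j+1$. By
(\ref{stir}), $N_{n-1-j}=O(2^{-j}N)$ for $j<L$, so the last term of
(\ref{chain}) is $O(N/n)$. Again by (\ref{stir}),
$\sum_{j<L}N_{n-1-j}=N+O(N/n)$. $\blacksquare$

\section{The entropy}

Let ${\bf F}\subset\PF(X)$ be given for infinitely many $n$. We call this
family {\em large} if $\log|{\bf F}|\ge N(1-8/n-o(1/n))$. By Section 2,
$\PF(X)$ is large. From now on $f$ is a uniformly random member of a large
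family, and $\pi$ is an independent random ranking. The symbols $\Prob$ and
$\E$ refer to all the randomness.

We use the entropy $H$, the mutual information $I$, the chain rule and Fano's
inequality \cite{CT}. Let $h$ be the binary entropy function, and let
$D(a\|b)$ be the divergence between Bernoulli distributions with parameters
$a$ and $b$. We have the standard inequalities
$$
D(a\|b)\ge(a-b)^2,\qquad D(a\|b)\ge(\sqrt a-\sqrt b)^2 .
$$

Order the bits $\xi(R,q)$ by $|R|$, then by $R$ in some fixed way, and then by
$q$. Let $Y$ be an auxiliary random variable with finitely many values. The
{\em past} of a bit consists of $Y$ and all earlier bits. By Lemma 1, the past
of $\xi(R,q)$ determines $t$ on all sets of size at most $|R|$. In particular,
it determines the edges leaving $R$.

For $B\subset X$, let $[B]=B$ if $|B|\ge n-L$, and $[B]=\emptyset$ otherwise.
To an edge $(R,y)$ and an element $q\notin t(R)$ we attach a {\em phase}
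$\Theta_A$ of one of two kinds.

{\em First kind}: $A=R+y$. For a general set $A$ we put $\Theta_A=t(A)$ if $A$
is the top of an edge, and $\Theta_A=\emptyset$ otherwise.

{\em Second kind}: $A=R+y+q$, and $\Theta_A=([t^-(A)],[t(A)])$.

\noindent Every $\Theta_A$ has entropy $O(\log^2n)$. For the phases attached to
$(R,y)$ and $q$ no truncation occurs, since $R$ is good. Either phase tells us
whether $q\in\Delta(R,y)$; for the second kind this is property (c).

Fix one of the two kinds. Let $p$ be the conditional probability that
$\xi(R,q)=1$ given the past, and let $p_y$ be the same probability given the
past and the phase. Put $r_y=\frac12$ if $q\in\Delta(R,y)$, and $r_y=0$
otherwise. Define
$$
\cI=\E\sum\mu\,D(p_y\|p),\qquad \cD=\E\sum\mu\,D(p_y\|r_y),
$$
where the sums run over all edges $(R,y)$ and all $q\notin t(R)$. Finally, let
$\xi_A$ be the collection of bits $\xi(S,\cdot)$ with $|S|<k$, where $k=|A|-1$
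for the first kind and $k=|A|-2$ for the second.\medskip

{\bf Lemma 4.} {\em We have}
$$
\log|{\bf F}|\le I(f;Y)+\E M+\cI-\cD+o(N/n),\qquad
\cI\le\frac3n\sum_{A\subset X}H(\Theta_A\mid Y,\xi_A).
$$

{\bf Proof}. By the chain rule, $H(f\mid Y)$ is the sum of the entropies of the
bits given their pasts. If $R$ is not feasible or $q\in t(R)$, the bit is known
to be $0$. By (\ref{bad}), the bad sets $R$ contribute $o(N/n)$. For a good $R$
and $q\notin t(R)$, write $h(p)=\sum_y\mu\,h(p)$. Given the past, the
expectation of $h(p_y)+D(p_y\|p)$ is $h(p)$. If $q\notin\Delta$, then $p_y=0$.
So in all cases
$$
h(p_y)={\bf 1}_{q\in\Delta}-D(p_y\|r_y).
$$
Summation gives the first inequality.

The expectation of $D(p_y\|p)$ is a conditional mutual information between the
bit and the phase, and $\mu\le3/n$. A fixed $\Theta_A$ is attached only to bits
with $|R|=k$, and to each of them at most once. By the chain rule,
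$$
\sum_{|R|=k,\ q\notin R}I(\xi(R,q);\Theta_A\mid\text{past})
\le H(\Theta_A\mid Y,\xi_A).
$$
This gives the second inequality. $\blacksquare$\medskip

We first apply the lemma with a constant $Y$. Put $\eta=n^{-1/2}\log^2n$.
\medskip

{\bf Proposition 3.} {\em

1) $\E\Lambda=O(\eta N)$.

2) Let numbers $g=g(R,y,q)\in[0,1]$ be determined by the bits earlier than
$\xi(R,q)$ and by the phase of a fixed kind. Then
$$
\E\sum_{\rm releases}\mu\,g\,\bigl(\xi(R,q)-\tfrac12\bigr)=o(N).
$$

3) The expected sum of $\mu^2$ over the pairs of edges $(R,y)$, $(R,z)$ with
$t(R+y)\ne t(R+z)$ is $O(\eta N)$.}\medskip

{\bf Proof}. Since $2^n=O(\sqrt n\,N)$, Lemma 4 gives $\cI=O(\eta N)$ for both
kinds of phases. The family is large, so Lemma 4 and Proposition 2 yield
$\E\Lambda+\cD=O(\eta N)$. This proves 1).

In 2) we may replace $\xi(R,q)$ by $p_y$. By the Cauchy--Schwarz inequality,
the absolute value of the result is at most $(\cD\cdot\E M)^{1/2}=o(N)$.

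For 3) take phases of the first kind. If $t(R+y)\ne t(R+z)$, then
$\{r_y,r_z\}=\{0,\frac12\}$ for some $q\notin t(R)$. Passing from $\sqrt{r_y}$
to $\sqrt{r_z}$ through $\sqrt{p_y}$, $\sqrt p$ and $\sqrt{p_z}$, we get
$$
\tfrac12\le4\bigl(D(p_y\|r_y)+D(p_y\|p)+D(p_z\|p)+D(p_z\|r_z)\bigr).
$$
So the expected sum in question is at most $16(\cI+\cD)$. $\blacksquare$

\section{Guessing the phases}

The error $\eta N$ is much larger than $N/n$. But Proposition 3 shows that the
phases of the first kind seldom change between neighbouring sets, and this
allows a second, sharper application of Lemma 4.

Call a set {\em wide} if it is the top of at least $n/10$ edges. Call it {\em
narrow} if it is the top of some edge but is not wide.\medskip

{\bf Lemma 5.} {\em The expected number of narrow sets $A$ with
$t(A)\ne t^-(A)$ is $O(\eta N)$.}\medskip

{\bf Proof}. Fix $f$. For such a set, $|A|>n/3$ and $|t(A)|=n-j$ with
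$0\le j<L$. Let $U_A$ be the event that $A$ precedes $t(A)\setminus A$ and that
$(A-z,z)$ is not an edge, where $z$ is the last element of $A$. Then
$$
\Prob_\pi(U_A)\ge\frac{0.7}{N_{n-j}}\ge\frac1{3N_{n-1-j}} .
$$
On $U_A$ the set $A$ is in the greedy chain. Its predecessor $R$ has
$t(R)\subset t^-(A)\ne t(A)$, so $R=R_j$. Hence, for a given $j$, the events
$U_A$ are disjoint.

We claim that $U_A$ excludes $E_j$. Otherwise $\pi$ sees a release $(R,y,q)$
with this same $R$. Write $A=R+x$. Here $x$ is the first element of
$s(R)\setminus R$, while $y$ is the first element of $t(R)\setminus R$. If
$x=y$, then $y$ is the last element of $A$ and $(A-y,y)$ is an edge, contrary to
$U_A$. So $x\in s(R)\setminus t(R)$. By Lemma 1, $R$ is then the only feasible
set of the form $A-z$, and $(R,x)$ is not an edge. So $A$ is not the top of any
edge, a contradiction.

Thus the number of our sets is at most
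$\sum_{j<L}3N_{n-1-j}(1-\Prob_\pi(E_j))\le3\Lambda$. It remains to apply part 1)
of Proposition 3. $\blacksquare$\medskip

{\bf Proposition 4.} $\log|{\bf F}|\le\E M+o(N/n)$.\medskip

{\bf Proof}. Arrange all subsets of $X$ in a uniformly random list, independent
of $f$. The first $m=\lceil2^nn^{-7/4}\rceil$ of them form the {\em sample}. Let
$Y$ consist of the list and the sets $[t(B)]$ for all $B$ in the sample. Then
$$
I(f;Y)=O(m\log^2n)=o(N/n).
$$
We use Lemma 4 with phases of the first kind. It suffices to prove that
$\sum_AH(\Theta_A\mid Y,\xi_A)=o(N)$.

Let us guess $\Theta_A$ from $Y$ and $\xi_A$. The bits $\xi_A$ determine
$t^-(A)$ and all edges leaving sets of size $|A|-1$. If $A$ is not the top of an
edge, we guess $\emptyset$, which is correct. If $A$ is narrow, we guess
$t^-(A)$. By Lemma 5, this produces $O(\eta N)$ errors on average.

Let $A$ be wide. Its {\em partners} are the sets $R+z$, where $(R,y)$ is an edge
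with top $A$ and $z\in t(R)\setminus A$. Distinct pairs $(R,z)$ give distinct
partners, so there are at least $n^2/40$ of them. Let $A^*$ be the partner
which occurs earliest in the list. If it is in the sample, we guess $t(A^*)$,
which is recorded in $Y$ without truncation. Otherwise we guess anything; this
happens with probability at most $\exp(-n^{1/4}/40)$. Given $f$, the set $A^*$
is uniformly distributed among the partners. Since $\mu\ge1/n$, part 3) of
Proposition 3 shows that the expected number of wide $A$ with $t(A^*)\ne t(A)$
is $O(\eta N)$.

So the probabilities $e_A$ of a wrong guess satisfy $\sum_Ae_A=O(\eta N)$. Given
$\xi_A$, the phase has at most $2^L$ possible values, since
$t(A)\supset t(R)$ for any edge $(R,y)$ with top $A$. Fano's inequality and the
concavity of $h$ give
$$
\sum_AH(\Theta_A\mid Y,\xi_A)\le2^nh\Bigl(2^{-n}\sum_Ae_A\Bigr)+L\sum_Ae_A
=O(\eta N\log n)=o(N).\quad\blacksquare
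$$

\section{The gap}

We now show that the spacing of thresholds seen in Example $1'$ is forced in
every large family. In this section the depth $j$ is fixed while
$n\to\infty$. We begin by comparing weights with probabilities.\medskip

{\bf Lemma 6.} {\em We have $\Prob(E_j)\to1$. Let $g$ be a function from the
releases of depth $j$ to $[0,1]$, which may depend on $f$. Let $g(\pi)$ be its
value at the release of depth $j$ seen by $\pi$, or $0$ if there is none.

1) If $\E\sum\mu g=o(N)$, then $\E g(\pi)\to0$.

2) If $g$ vanishes outside initial releases, then
$\E\sum\mu g\le N\,\E g(\pi)$.}\medskip

{\bf Proof}. The number $N_{n-1-j}$ is of order $N$, and $\E\Lambda=o(N)$. So
with probability tending to $1$, the event $E_j$ holds and
$\binom{n-1-j}{k_j}\ge N_{n-1-j}/2$. Both assertions now follow from
(\ref{see}) and Lemma 3. $\blacksquare$\medskip

{\bf Definition.} An active edge $(R,y)$ is {\em simple} if $\Delta$ consists of
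one element $q$ and $t(R+y+q)=t(R)+q$. Otherwise it is {\em crowded}.\medskip

{\bf Lemma 7.} {\em The expected sum of $\mu|\Delta|^2$ over all crowded edges
is $o(N)$.}\medskip

{\bf Proof}. By Proposition 2, the edges of depth $j$ contribute
$O((j+1)^22^{-j}N)$. So it suffices to show that the crowded edges of a fixed
depth $j$ have expected weight $o(N)$. Such edges exist only for $j\ge1$.

A) First consider those with $s(R)=t(R)$, that is, with all bits
$\xi(R,\cdot)$ equal to $0$. Let $(R,y,q)$ be the initial release. Suppose that
$\pi$ sees it and that $q$ precedes $y$. The first condition concerns only the
order on $t(R)$. Given it, the second has probability
$(|R|+1)/(|t(R)|+1)\ge\frac13$. So this event has probability at least
$\mu/(3N)$, and for distinct edges these events are disjoint. We claim that each
of them excludes $E_{j-1}$.

The greedy chain passes from $R$ to $R+y$. If $|\Delta|\ge2$, then $R_{j-1}=R$.
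The only release of depth $j-1$ which could be seen lies on $(R,y)$ and has
$W=t(R)+q$. It is not seen, because $q$ precedes $y$.

If $\Delta=\{q\}$, let $x$ be the element added after $y$. Since $q$ is the
first element of $t(R+y)\setminus(R+y)$, either $x=q$ or $x\notin t(R+y)$. In
both cases $t(R+y+x)$ is strictly larger than $t(R+y)$; for $x=q$ this holds
because the edge is crowded. Thus $R_{j-1}=R+y$. But no release on an edge
leaving $R+y$ is seen, again because $q$ precedes $y$.

The claim is proved. So the edges under consideration have expected weight at
most $3N(1-\Prob(E_{j-1}))=o(N)$.

B) Fix $r$ with $2\le r\le j+1$. Let $a_l$ be the expected weight of the edges
of depth $j$ such that $|\Delta|=r$ and $\xi(R,q)=0$ for the $l$ smallest
elements $q$ of $\Delta$. Apply part 2) of Proposition 3 with phases of the
first kind. Take for $g$ the indicator that the edge is counted in $a_{l-1}$
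and $q$ is the $l$-th smallest element of $\Delta$. We get
$a_l=\frac12a_{l-1}+o(N)$. By A), $a_r=o(N)$. Hence $a_0=o(N)$.

C) Apply part 2) of Proposition 3 with phases of the second kind. Take for $g$
the indicator that the edge has depth $j$ and $t(R+y+q)\ne t(R)+q$. The releases
with $g=1$ are exactly those on crowded edges of depth $j$. Up to $o(N)$, half
of their expected weight belongs to releases with $\xi(R,q)=0$. This half is
$o(N)$, by B) when $|\Delta|\ge2$ and by A) when $|\Delta|=1$.
$\blacksquare$\medskip

{\bf Proposition 5.} {\em For every fixed $j$, we have
$\Prob(k_j\ge k_{j+1}+2)\to1$.}\medskip

{\bf Proof}. Let $\Omega$ be the event that $\pi$ sees a release $(R,y,q)$ of
depth $j+1$ and a release $(R',y',q')$ of depth $j$, both on simple edges. By
Lemmas 6 and 7, $\Prob(\Omega)\to1$. On $\Omega$ we have $R=R_{j+1}$, $R'=R_j$
and $|t(R')|=|t(R)|+1$. In particular, $k_j>k_{j+1}$.

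Call an element $z$ of a set $S$ {\em recent} if $S-z$ is feasible and
$t(S-z)\ne t(S)$. We claim that on $\Omega$

(i) $k_j=k_{j+1}+1$ if and only if the last element of $R'$ is recent;

(ii) in this case $\xi(R',q')=0$.

\noindent Let $k_j=k_{j+1}+1$. Since $s(R)\subset t(R+y)=t(R)+q$, the greedy
step gives $R'=R+q$ or $R'=R+y$. In both cases $t(R')=t(R)+q$. If $R'=R+q$, then
$t(R')\setminus R'=t(R)\setminus R$, and so $y'=y$. Simplicity gives
$t(R'+y')=t(R+y+q)=t(R')$, which is impossible, because $(R',y')$ is active. So
$R'=R+y$, and its last element $y$ is recent. Moreover
$s(R')\subset t(R+y+q)=t(R')$, which proves (ii). Conversely, let the last
element $z$ of $R'$ be recent. By Lemma 2, $R'-z$ is in the greedy chain, and
hence it equals $R_{j+1}$. This proves (i).

Let $g(S)$ be the proportion of recent elements in $S$. It is determined by the
bits earlier than any $\xi(S,\cdot)$. Given $f$, and given that $\pi$ sees a
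particular release $(R',y',q')$, the last element of $R'$ is uniformly
distributed in $R'$. In the next two sums $(R',y',q')$ runs over the releases on
simple edges of depth $j$. By (i), (ii) and part 2) of Lemma 6,
$$
\E\sum\mu\,g(R')\,\xi(R',q')\le N(1-\Prob(\Omega))=o(N).
$$
Apply part 2) of Proposition 3 to $g(R')$ times the indicator that the edge has
depth $j$. Crowded edges contribute $o(N)$, so we obtain
$$
\E\sum\mu\,g(R')=o(N).
$$
By part 1) of Lemma 6, the probability that $\Omega$ holds and the last element
of $R'$ is recent tends to $0$. In view of (i), this proves the proposition.
$\blacksquare$

\section{The upper bound}

{\bf Proof of Theorem 1}. Proposition 4, inequality (\ref{chain}) and Lemma 7
give
$$
\log|{\bf F}|\le\E\sum_{j<L}\binom{n-1-j}{k_j}+o(N/n).
$$
Fix an integer $J\ge1$ and put
$$
d_j=k_j-\frac{n-1-j}2,\qquad
V=\min\Bigl(5,\ \sum_{j\le J}2^{-j-1}d_j^2\Bigr).
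$$
We apply (\ref{stir}) to each term. If $|d_j|>2L$, we first use unimodality to
bound the term by a binomial coefficient with $L\le|d|\le2L$. For $j>J$ we drop
the negative summand $-4d^2$. The result is
\begin{equation}\label{last}
\log|{\bf F}|\le N\Bigl(1+\frac{1+2\delta^2-2\E V+o(1)}n\Bigr).
\end{equation}

It remains to bound $V$ from below. Put $w_j=k_j+2j-1-n/2$. Then
$w_j\in\mathbb Z+\delta$ and $d_j=w_j-\frac32(j-1)$. By Proposition 5, with
probability tending to $1$ we have $w_0\ge w_1\ge\dots\ge w_J$. Suppose that this
is so. Then $(w_1-w_j)(j-1)\ge0$ for $j\le J$, whence
$$
d_j^2\ge w_j^2-3w_1(j-1)+\tfrac94(j-1)^2 .
$$
If $V<5$, then $|w_1|=|d_1|<5$. The distribution $2^{-j-1}$ has mean $1$ and
variance $2$, so in this case
$$
V\ge\delta^2+\tfrac92-\varepsilon_J+\sum_{j\le J}2^{-j-1}(w_j^2-\delta^2),
$$
where $\varepsilon_J\ge0$ depends only on $J$ and tends to $0$ as $J\to\infty$.
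Each difference $w_j^2-\delta^2$ is non-negative, and is at least $1$ unless
$|w_j|=\delta$. If $V=5$, then $V\ge\delta^2+\frac92+\frac14$. Therefore, for
every $j\le J$,
$$
\E V\ge\delta^2+\tfrac92-\varepsilon_J+2^{-j-2}\,\Prob(|w_j|\ne\delta)-o(1).
$$
Substitute this into (\ref{last}), let $n\to\infty$, and then let $J\to\infty$.
We obtain $\log|{\bf F}|\le N(1-8/n+o(1/n))$. Taking ${\bf F}=\PF(X)$ completes
the proof. $\blacksquare$\medskip

Since ${\bf F}$ is large, the same computation shows that, for every fixed $j$,
\begin{equation}\label{level}
\Prob\bigl(k_j=n/2+1-2j\pm\delta\bigr)\to1 .
\end{equation}

{\bf Corollary.} {\em The number of convex geometries on $n$ points is at most
$2^{-(8-o(1))N/n}$ times the number of monotone Boolean functions of $n$
variables.}\medskip

Indeed, there are at least $2^N$ monotone Boolean functions. $\blacksquare$

\section{Typical Plott functions}

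Danilov and Koshevoy \cite[Section 7]{DK} proved that every Plott function is the
direct image of the maximization of a partial order. They showed that its
pieces, ordered by inclusion, form such a poset of the least possible
cardinality. We can now describe the pieces of a typical function.\medskip

{\bf Theorem 2.} {\em Fix $j\ge0$ and $\varepsilon>0$. All but a proportion
$o(1)$ of the Plott functions on $X$ have the following properties.

1) The number of pieces differs from $N/2$ by at most $\varepsilon N$.

2) The number of pieces with exactly $j$ non-extreme points differs from
$2^{-j-2}N$ by at most $\varepsilon N$.

3) All but at most $\varepsilon N$ of the pieces in 2) have
$\lfloor n/2\rfloor-2+j$ or $\lceil n/2\rceil-2+j$ extreme points.}\medskip

{\bf Proof}. We first compute expectations over an arbitrary large family. Pieces
correspond to the bits equal to $1$. By (\ref{bad}), bad sets $R$ give $o(N)$
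pieces. A bit $\xi(R,q)=1$ with good $R$ gives releases of total weight $1$. So
we may count pieces by the weights of the releases with $\xi(R,q)=1$, and by
Lemma 7 we may ignore crowded edges.

Let such a release lie on a simple edge of depth $j$. Then
$$
t(R)+q\subset s(R+q)\subset t(R+y+q)=t(R)+q .
$$
So the extreme points of the piece $X\setminus(R+q)$ form the set
$t(R)\setminus R$. There are $n-1-j-|R|$ of them, and the piece has $j$ other
points.

The simple edges of depth $j$ have expected weight
$N_{n-1-j}+o(N)=(2^{-j-1}+o(1))N$. The upper bound is in Proposition 2. The lower
bound follows from (\ref{see}), the estimate $\E\Lambda=o(N)$, and Lemma 7. By
part 2) of Proposition 3, half of this weight has $\xi(R,q)=1$, up to $o(N)$. By
(\ref{level}) and part 2) of Lemma 6, all but $o(N)$ of it has
$|R|=n/2+1-2j\pm\delta$. Finally, the active edges of depth greater than $J$ have
weight $O(2^{-J}N)$.

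Thus the counts in 1) and 2) have expectations $(\frac12+o(1))N$ and
$(2^{-j-2}+o(1))N$, and the expected number of exceptions in 3) is $o(N)$.
Suppose that, for infinitely many $n$, a fixed positive proportion of the Plott
functions violated one of the three estimates in the same direction. These
functions would form a large family with a different expectation, which is
impossible. $\blacksquare$\medskip

{\bf Remarks}. 1. Since $\log n!=o(N/n)$, Theorem 1 also holds for convex
geometries counted up to isomorphism.

2. We have not determined $|\PF(X)|$ up to a factor $1+o(1)$, as Korshunov did for
monotone Boolean functions. Nor does Theorem 2 say that almost all the pieces in
2) are pieces of one and the same alternative, as is the case for a typical quota
function. It seems likely that this is true, so that almost every Plott function
carries a hidden ranking of its worst alternatives.

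\end{document}
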